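# A short self-contained proof of Mubayi's supersaturation theorem for the Fano plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mubayi proved a sharp lower bound on the number of Fano planes in a triple system whose size exceeds the Turán number by at most $\varepsilon n^2$. His proof uses the hypergraph removal lemma and the stability theorem for the Fano plane. We give a short elementary proof of the full theorem, with $\varepsilon=10^{-4}$. It does not use the removal lemma, and it proves the stability theorem along the way.

## 1. Introduction

We identify a 3-graph $H$ with its edge set and write $N(H)$ for the number of Fano planes in $H$. Given a vertex partition $X\cup Y$, a set is *crossing* if it meets both parts. The crossing triples form a *complete bipartite* 3-graph, which has $\frac{n-2}{2}|X||Y|$ edges, where $n=|X|+|Y|$. Let $P(n)$ be the complete bipartite 3-graph with parts of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Put

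$$p(n)=|P(n)|,\qquad c(n)=6\binom{\lfloor n/2\rfloor}{4}+6(\lceil n/2\rceil-3)\binom{\lfloor n/2\rfloor}{3}=\Big(\frac5{64}+o(1)\Big)n^4 .$$

Let $g(m)$ equal $m,\ m-1,\ m-2,\ m-2$ for $m\equiv0,1,2,3\pmod 4$, respectively. Set $q(n)=2g(n/2)$ for even $n$ and $q(n)=g(\lceil n/2\rceil)$ for odd $n$.

**Theorem 1** (Mubayi [8, Theorem 3]). *There is $\varepsilon>0$ such that the following holds for all large $n$ and $1\le q\le\varepsilon n^2$. Every $n$-vertex 3-graph $H$ with $p(n)+q$ edges satisfies $N(H)\ge q\,c(n)$. This is sharp for $q\le q(n)$, and the inequality is strict for $q>q(n)$.*

This is the headline result of [8]. The separate theorems of that paper on other triple systems are not treated here.

### Previous work

Sós [9] conjectured that $P(n)$ is the largest Fano-free 3-graph on $n$ vertices. De Caen and Füredi [2] proved this asymptotically, using a multigraph bound of Füredi and Kündgen [4]. Füredi and Simonovits [5] and Keevash and Sudakov [7] proved a stability theorem and deduced the conjecture for large $n$. Hoppen, Lefmann and Odermann [6] made the stability theorem quantitative. Bellmann and Reiher [1] proved the conjecture for all $n\ge8$ by an argument that does not give stability.

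The only proof of Theorem 1 that I know of is Mubayi's. It applies the removal lemma and the stability theorem, and then analyses several cases. The same two tools underlie recent work on related problems [10]. Mubayi's conjectured extension to all stable hypergraphs has counterexamples [11].

### What is new

We prove the following statement. Theorem 1 follows from it, with $\varepsilon=10^{-4}$, in Section 5.

**Theorem 2.** *Let $n$ be large, let $0\le q\le10^{-4}n^2$, and let $H$ be an $n$-vertex 3-graph with $p(n)+q$ edges. If $N(H)<q\,c(n)+n^4/100$, then $H$ contains $P(n)$.*

The main contribution is the proof, which quotes no extremal theorem. It makes three simplifications.

1. **Stability comes from one greedy partition** (Lemma 3). The partition gives both the multigraph bound and the structure near equality. It replaces the repeated cleaning and case analysis of the link multigraph in [6, 7].
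2. **Random sampling replaces the removal lemma** (Proposition 5). The bipartition is then read off from a single non-edge.
3. **One inequality gives the exact count** (Section 4). We charge lost planes to missing triples. This removes the two classes of bad edges, the two lemmas on binomial coefficients and the three ranges for the size of the cut that appear in [8].

Several ideas are borrowed. The links of a tetrahedron come from [2]. The Hall-type condition (1) and the use of octahedra follow [7] (see also [6]). Averaging over small subsets is the method of Erdős and Simonovits [3]. The maximum cut, the two configurations counted in Section 4 and the analysis of equality come from [8].

### Conventions

Statements involving $o(\cdot)$ concern arbitrary sequences in which the number of vertices tends to infinity. They are thus equivalent to the usual uniform $\varepsilon$–$\delta$ statements. The *link* of a vertex $v$ is the graph of pairs $xy$ with $vxy\in H$. A *tetrahedron* is a 4-set all of whose triples are edges.

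"Plane" means Fano plane, and its seven edges are its *lines*. Any two points lie on exactly one line, and any two lines meet in exactly one point. We use three immediate consequences.

* **(F1)** Let $e$ be a triple and $Q$ a disjoint 4-set. The planes on $e\cup Q$ with line $e$ correspond to the six bijections from $e$ to the three perfect matchings of $Q$. Each point of $e$ forms a line with both pairs of its matching.
* **(F2)** Given a vertex $v$ and three disjoint pairs avoiding $v$, exactly two planes contain the three triples formed by $v$ and these pairs. Their other lines are *transversals*: they take one vertex from each pair.
* **(F3)** No bipartition makes all seven lines crossing. Otherwise the seven points would span $14$ crossing pairs, but they span at most $3\cdot4$.

## 2. A lemma on four graphs

Let $G_1,\dots,G_4$ be graphs on the same $m$ vertices. The *weight* $w(xy)$ of a pair is the number of these graphs that do **not** contain it. The weight of a matching or of a vertex set is the total weight of its pairs.

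**Lemma 3.** *Suppose that there is no 4-set whose three perfect matchings lie in $G_i$, $G_j$, $G_k$, respectively, with $i,j,k$ distinct. Let $W$ be the total weight of all pairs.*

*(a) We have $W\ge\binom m2-m$.*

*(b) If $W\le\binom m2+o(m^2)$, then some set of $m/2+o(m)$ vertices spans $o(m^2)$ edges of $G_1$.*

**Proof.** For each perfect matching of a given 4-set, count the graphs that fail to contain it. This number is at most the weight of the matching. Call the three numbers $b_1\le b_2\le b_3$. Then

$$b_1\ge2\quad\text{or}\quad b_2\ge3\quad\text{or}\quad b_3=4. \tag{1}$$

Indeed, otherwise the matchings lie in at least one, two and three graphs, and we can choose distinct graphs for them greedily. We draw three conclusions.

* **(i)** Every 4-set has weight at least 4. If equality holds, one matching carries all the weight. This is because the first two alternatives in (1) force weight at least 6.
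* **(ii)** If two matchings of a 4-set have weight 0, then the third lies in none of the graphs.
* **(iii)** Among any ten vertices some pair has weight other than 1. Otherwise, two of five disjoint pairs are absent from the same graph. Their union has $b_1\le1$ and $b_3\le2$, contrary to (1).

Partition the vertices into *blocks* greedily. First remove triples of weight at most 1 for as long as possible. Then remove pairs of weight 0 for as long as possible. Finally remove the remaining vertices one at a time.

A vertex removed after a block $A$ sends weight at least $|A|$ to $A$. For triple blocks this follows from (i). For the other blocks it holds because the preceding stage had ended. Hence the weight between any two blocks $A,A'$ is at least $|A||A'|$. Call the two blocks *tight* if equality holds, and *slack* otherwise. At most $m$ vertex pairs lie inside blocks, so

$$W\ge\binom m2-m+\#\{\text{slack pairs of blocks}\}.$$

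This proves (a). It also shows that in (b) only $o(m^2)$ pairs of blocks are slack.

*There are $o(m)$ singleton blocks.* By (iii), any ten singletons include a slack pair. By averaging, $s\ge10$ singletons give at least $\binom s2/45$ slack pairs.

*There are $o(m)$ triple blocks.* It suffices to show that any two triple blocks $A,A'$ are slack. If they are tight, then by (i) each vertex of either block sends weight exactly 3 to the other. For $v\in A'$, the set $A\cup\{v\}$ then has weight at most 4. By (i), $A$ has weight exactly 1, say on the pair $yz$, and all the weight of $A\cup\{v\}$ lies on the matching containing $yz$. Thus $w(yv)=0$ for every $v\in A'$. This is impossible, since $y$ sends weight 3 to $A'$.

So there are $m/2-o(m)$ pair blocks. If two of them are tight, their union has weight 4, so by (i) they are joined by a perfect matching of weight 0. Choose a pair block $x_0y_0$ that is tight with all but $o(m)$ of the others. Label the pair blocks tight with it as $x_iy_i$ $(1\le i\le r)$ so that

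$$w(x_0y_i)=w(x_iy_0)=0 .$$

Put $X=\{x_1,\dots,x_r\}$ and $Y=\{y_1,\dots,y_r\}$. Here $r=m/2-o(m)$.

For distinct $i,j\ge1$ we have $w(x_ix_j)>0$, since otherwise the triple $y_0x_ix_j$ of weight 0 would have survived the first stage. So if blocks $i$ and $j$ are tight, the matching of weight 0 joining them is $\{x_iy_j,x_jy_i\}$. Hence only $o(m^2)$ pairs between $X$ and $Y$ have positive weight.

By (ii), any edge of $G_1[X]$ and any edge of $G_1[Y]$ are joined by such a pair. Therefore $e(G_1[X])\,e(G_1[Y])=o(m^4)$, and one of $X,Y$ is the required set. ∎

## 3. Approximate structure

We first recover the density theorem of [2] and the stability theorem of [5, 7].

**Proposition 4.** *Let $H$ be a Fano-free 3-graph on an $n$-set $V$.*

*(a) We have $|H|\le n^3/8+O(n^2)$.*

*(b) If $|H|\ge n^3/8-o(n^3)$, then $H$ differs from a complete bipartite 3-graph in $o(n^3)$ triples.*

**Proof.** In a tetrahedron-free 3-graph every 5-set contains at least three non-edges, since a triple lies in only two of its five 4-subsets. So a 3-graph with at least five vertices and edge density above $7/10$ contains a tetrahedron. By (F1), the four links of a tetrahedron of $H$, restricted to the other $n-4$ vertices, satisfy the hypothesis of Lemma 3.

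(a) Some vertex has degree at most $3n^2/8+O(n)$. This follows from Lemma 3(a) if $H$ has a tetrahedron, and from the density bound $7/10$ otherwise. Delete this vertex and repeat.

(b) Fix $0<\delta<3/8$. Suppose that $\lceil\delta n\rceil$ vertices have degree below $(3/8-\delta)n^2$. Deleting them leaves at least $(1-3\delta+8\delta^2-o(1))n^3/8$ edges. For large $n$ this exceeds the bound $((1-\delta)^3+o(1))n^3/8$ from (a), a contradiction. Letting $\delta\to0$ slowly, we see that all but $o(n)$ vertices lie in at most $n^2/8+o(n^2)$ non-edges each. Call these vertices *normal*.

The normal vertices span density $3/4+o(1)$, so four of them form a tetrahedron. Their links have total weight at most $n^2/2+o(n^2)$. Lemma 3(b) gives a normal vertex $v$ and a set $X$ of size $n/2+o(n)$ that spans $o(n^2)$ edges of the link of $v$. This accounts for $n^2/8-o(n^2)$ non-edges at $v$. Hence the link of $v$ contains all but $o(n^2)$ pairs of $Y=V\setminus X$.

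Next we show that $Y$ spans $o(n^3)$ edges. Let $\rho$ be the probability that three independent uniform vertices of $Y$ form an edge. Choose $a_0,a_1,b_0,b_1,c_0,c_1\in Y$ independently and uniformly. Three applications of Cauchy–Schwarz, each doubling one vertex, give

$$\Pr(\text{all eight triples }a_ib_jc_k\text{ are edges})\ge\rho^8 .$$

With probability $1-o(1)$, the six vertices are distinct and $a_0a_1$, $b_0b_1$, $c_0c_1$ lie in the link of $v$. In that case the eight triples cannot all be edges, by (F2). So $\rho=o(1)$.

Now count incidences between vertices of $Y$ and non-edges. Almost all vertices are normal, so there are at most $n^3/16+o(n^3)$ incidences. The non-edges inside $Y$ already contribute

$$3\binom{|Y|}3-o(n^3)=\frac{n^3}{16}-o(n^3).$$

Thus only $o(n^3)$ crossing triples are non-edges. There are $n^3/8+o(n^3)$ crossing triples, so by (a) only $o(n^3)$ edges are non-crossing. ∎

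We now allow $H$ to contain some planes.

**Proposition 5.** *If an $n$-vertex 3-graph $H$ has $n^3/8+o(n^3)$ edges and $N(H)\le n^6$, then some bipartition has only $o(n^3)$ non-crossing edges.*

**Proof.** Let $S$ be a uniformly random set of $s=\lfloor n^{1/8}\rfloor$ vertices. It contains a plane of $H$ with probability at most $n^6(s/n)^7=o(1)$.

The edge density $\sigma\in[0,1]$ of $H[S]$ has mean $3/4+o(1)$. By Proposition 4(a), $\mathbb E\max(\sigma-3/4,0)=o(1)$. Together these give $\mathbb E|\sigma-3/4|=o(1)$. By Proposition 4(b), with probability $1-o(1)$ the 3-graph $H[S]$ differs from a complete bipartite one in $o(s^3)$ triples.

Call a sextuple $(a,b,c,x,y,z)$ of distinct vertices *wrong* if

* $abc$ is a non-edge and $xyz$ is an edge, and
* $abx$, $aby$, $abz$ are either all edges or all non-edges.

A complete bipartite 3-graph has no wrong sextuple. Indeed, the non-edge $abc$ puts $a,b$ in the same part, and the second condition then puts $x,y,z$ in a single part.

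Changing one triple in $S$ affects $O(s^3)$ sextuples. So a random sextuple of the random set $S$ is wrong with probability $o(1)$. Such a sextuple is uniformly distributed over all sextuples of distinct vertices of $H$. Hence $H$ has $o(n^6)$ wrong sextuples.

Since $H$ has $n^3/24+o(n^3)$ non-edges, some ordered non-edge $(a,b,c)$ begins only $o(n^3)$ wrong sextuples. Let $Y=\{y:aby\in H\}$ and let $X$ be its complement. Every non-crossing edge either meets $\{a,b,c\}$ or extends $(a,b,c)$ to a wrong sextuple. So there are $o(n^3)$ such edges. ∎

## 4. The exact count

Consider a bipartition of $n$ vertices and a triple $e$ inside one part, and suppose that the other part has size $t$. In (F1), the six lines other than $e$ are all crossing exactly when $Q$ has at most one vertex in the part containing $e$. So the number of planes in the complete 3-graph whose only non-crossing line is $e$ equals

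$$\Phi(t)=6\binom t4+6(n-t-3)\binom t3 .$$

We have $\Phi(\lfloor n/2\rfloor)=c(n)$, and Pascal's identity gives

$$0\le\Phi(t+1)-\Phi(t)=6(n-t-4)\binom t2\le n^3\qquad(0\le t\le n-4). \tag{2}$$

**Proof of Theorem 2.** Since $5/64<0.079$, the hypothesis gives

$$N(H)\le7.9\cdot10^{-6}\,n^6. \tag{3}$$

Choose a partition $X\cup Y$ with as few non-crossing edges as possible, where $|Y|=\lfloor n/2\rfloor-k$ and $k\ge0$. Let $B$ be the set of non-crossing edges, which we call *bad*. Let $M$ be the set of crossing non-edges, which we call *missing*. Put

$$D=p(n)-\frac{n-2}2|X||Y|\ \ge\ \frac{n-2}{2}k^2\ \ge\ \frac{nk^2}{3}.$$

Counting the edges of $H$ gives

$$|B|=q+|M|+D. \tag{4}$$

By Proposition 5, $|B|=o(n^3)$. Hence $|M|=o(n^3)$ and $k=o(n)$.

**Claim.** *Every vertex lies in at most $n^2/50$ bad edges.*

Suppose that $v$ lies in $d>n^2/50$ bad edges. Its link then has $d$ pairs inside its own part. It has at least $d$ pairs inside the other part, since otherwise moving $v$ would decrease $|B|$.

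Choose one link pair in the part of $v$ and an unordered set of two disjoint link pairs in the other part. There are at least $d^2(d-2n)/2$ choices. All transversals of the three pairs are crossing, and a given missing triple is a transversal for at most $n^3$ choices. By (F2), each choice with no missing transversal gives two planes of $H$. Different choices give different planes, since a plane determines its lines through $v$. Thus

$$N(H)\ge d^2(d-2n)-2|M|n^3\ge(8\cdot10^{-6}-o(1))n^6 .$$

This contradicts (3) and proves the claim.

Now consider the planes of the complete 3-graph that consist of one bad edge and six crossing triples. By (2), there are at least $|B|\,\Phi(|Y|)$ of them. Each lies in $H$ unless it contains a missing triple, which must meet its bad edge in exactly one point.

By the claim, a missing triple meets at most $0.06n^2$ bad edges. By (F2), two triples meeting in one point lie together in $2\binom{n-5}2\le n^2$ planes. Therefore

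$$N(H)\ge|B|\,\Phi(|Y|)-0.06\,n^4|M|. \tag{5}$$

By (2), we have $\Phi(|Y|)\ge c(n)-kn^3\ge0.07n^4$. Also $k\le k^2\le3D/n$, so $qkn^3\le0.0003\,n^4D$. Substituting (4) into (5) yields

$$
\begin{aligned}
N(H)&\ge q\big(c(n)-kn^3\big)+0.07n^4(|M|+D)-0.06n^4|M|\\
&\ge q\,c(n)+\frac{n^4}{100}\,(|M|+D).
\end{aligned}
$$

Both $|M|$ and $D$ are nonnegative integers, so the hypothesis forces $|M|=D=0$. Thus the partition is balanced and every crossing triple is an edge. That is, $H$ contains $P(n)$. ∎

## 5. Proof of Theorem 1

We need a classical observation of Erdős and Sós.

**Lemma 6.** *For $m\ge3$, the largest family of triples on $m$ points in which no two meet in exactly one point has size $g(m)$.*

**Proof.** Two triples that each share two points with a third must intersect. So such a family splits into vertex-disjoint classes, within which any two triples share two points.

If a class contains $abc$ and $abd$, then every other member contains $ab$ or is one of $acd$, $bcd$. Either of these last two excludes all further triples through $ab$. So a class consists of $j$ triples through a common pair on $j+2$ points, or of three or four triples on four points.

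Hence the family has at most $m$ triples. Size $m$ requires $m\equiv0\pmod4$, and size $m-1$ requires $m\equiv0,1\pmod 4$. The value $g(m)$ is attained by disjoint tetrahedra when $m\equiv0,1\pmod4$, and by all triples through a fixed pair otherwise. ∎

**Proof of Theorem 1.** Take $\varepsilon=10^{-4}$ and write $h=\lfloor n/2\rfloor$. If $H$ does not contain $P(n)$, then Theorem 2 gives $N(H)\ge q\,c(n)+n^4/100$.

Otherwise $H$ consists of $P(n)$ and $q$ bad edges. Each bad edge is the only non-crossing line of at least $\Phi(h)=c(n)$ planes of $H$. So $N(H)\ge q\,c(n)$. Each of the following situations gives at least $2\binom h2$ further planes.

* The number $n$ is odd and a bad edge lies in the smaller part. By (2), this edge contributes $\Phi(h+1)\ge c(n)+2\binom h2$ planes.
* Two bad edges meet in exactly one point. By (F2), every pair in the opposite part completes them to two planes of $H$. These have two bad lines, so they have not yet been counted.

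If neither situation occurs, no plane of $H$ has two bad lines. By (F3), every plane of $H$ then has exactly one, and so $N(H)=q\,c(n)$.

By Lemma 6, we can place $q$ bad edges so as to avoid both situations if and only if $q\le q(n)$. Thus the bound is sharp for $q\le q(n)$. For $q>q(n)$, every $H$ satisfies

$$N(H)\ge q\,c(n)+2\binom{\lfloor n/2\rfloor}{2}.$$

This proves the theorem, together with the stronger form of its last assertion that is remarked in [8]. ∎
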